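\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\Cinf}{\mathscr{C}^\infty}
\newcommand{\Ext}{\mathcal{E}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dvg}{\operatorname{div}_\Gamma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{center}
{\bf\LARGE Generalized impedance boundary conditions\\[4pt]
with sign-changing impedance: radiation condition,\\[8pt]
trapping and validity of the model}
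\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\noindent\textbf{Abstract:} For a Neumann problem in a smooth domain of $\R^d$, a small normal displacement $\eps g$ of the boundary is formally equivalent to a second order impedance condition with coefficient $\eps g$. Bourgeois and Chesnel showed that such problems can lose the Fredholm property when $g$ vanishes or changes sign. We study when the model is nevertheless solvable, stable and accurate. In any dimension, and for a class of smooth impedances which contains the generic ones and allows zeros of infinite order, we give a radiation condition which restores the Fredholm alternative, and we prove the limiting absorption principle. Our main result is that the model is stable uniformly as $\eps\to0$ if and only if the metric $g^{-2}ds^2$ on $\{g>0\}$ has no trapped geodesic. In that case it approximates the problem in the perturbed domain with an error $O(\eps^2)$. In dimension two, this criterion and this error estimate hold for every smooth $g$. In any dimension and for every smooth $g$, the error estimate holds outside a set of values of $\eps$ whose density at zero vanishes to infinite order. This set cannot be removed: for a sign-changing impedance on the sphere, the solution of the model grows exponentially along a sequence $\eps_m\to0$.

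\section{Introduction}

Generalized Impedance Boundary Conditions (GIBCs) replace a thin feature of a boundary, such as a coating, a skin layer or a small deformation, by a differential relation on a simpler surface \cite{BeLe96,HaJN05,AsHS11}. The justification of such a model has two parts. Consistency follows from a Taylor expansion. Stability, uniformly in the small parameter, usually follows from coercivity and therefore requires a sign condition. This article is about what happens when the sign condition fails on part of the boundary.

We work on the example which motivates the paper of Bourgeois and Chesnel \cite{BoCh24}. Let $\Om\subset\R^d$, $d\ge2$, be a bounded connected open set with $\Cinf$ boundary $\Gamma$ and outward unit normal $\nu$. Let $g\in\Cinf(\Gamma)$ be real valued. For small $\eps>0$, let $\Om^\eps$ be the domain bounded by $\{x-\eps g(x)\nu(x)\,|\,x\in\Gamma\}$. Given $f\in\mL^2(\Om)$ vanishing near $\Gamma$, extended by zero, consider
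\begin{equation}\label{exact}
\begin{array}{|rcll}
-\Delta v_\eps+v_\eps&=&f&\mbox{in }\Om^\eps\\[2pt]
\partial_{\nu^\eps}v_\eps&=&0&\mbox{on }\partial\Om^\eps.
\end{array}
\end{equation}
Formally, $v_\eps$ coincides up to $O(\eps^2)$ with the solution of
\begin{equation}\label{model}
\begin{array}{|rcll}
-\Delta u+u&=&f&\mbox{in }\Om\\[2pt]
\partial_\nu u&=&\eps L_gu&\mbox{on }\Gamma,
\end{array}
\qquad\mbox{where}\quad L_gu:=-\dvg(g\nabla_\Gamma u)+gu .
\end{equation}
If $g<0$, Problem (\ref{model}) is coercive. If $g>0$, it is still of Fredholm type, and it is well-posed except for a sequence of values of the parameter, see \cite{BDHV10}. However, a general deformation moves the boundary in both directions, or only locally. In \cite{BoCh24}, planar problems with $|g|=|x|^\alpha$ on one or both sides of a point are analysed. When the bad sign is present, the operator is Fredholm in the energy space for $\alpha<1$, but not for $\alpha=1$, which includes a smooth change of sign. The obstruction is a pair of oscillating ``black hole'' singularities. It is thus unclear whether (\ref{model}) defines a solution at all, and whether this solution is related to $v_\eps$. Uniqueness and the three-dimensional problem, where $g$ vanishes along curves, are stated as open in \cite[\S9]{BoCh24}. Vanishing coefficients are also left aside in the recent work \cite{LiAH26} on three-dimensional scattering.

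Our answers come from the following picture. Where $g>0$, Problem (\ref{model}) carries surface waves, absent from (\ref{exact}), with dispersion relation $\eps g(x)|\xi|=1$. They follow the geodesics of the metric $g^{-2}ds^2$, where $ds^2$ is the metric of $\Gamma$. For this metric, the zero set of $g$ lies at infinity. A radiation condition must therefore be imposed there, and uniform stability should mean that all the surface waves escape. We prove both statements and deduce the error estimate.

Radiation conditions for black hole singularities were introduced at corners of negative materials in \cite{BoCC13}. Related results concern singular Robin conditions \cite{NaPo18} and hybrid plasma resonances \cite{KaPe25}. These works are two-dimensional and do not address uniformity in a small parameter. Our tools come from scattering theory. Commutators with a bounded operator go back to Kato and Lavine \cite{Kato68,Lavi73}. The equivalence between non-trapping and resolvent bounds is classical for Schr\"odinger operators \cite{Wang87,GeMa88}. Radiation conditions expressed by wave front sets at radial points are due to Melrose and Vasy \cite{Melr94,Vasy13}; see \cite{DyZw19,Coli20} for non-elliptic operators of order zero on closed manifolds. The standard radial estimates require non-degenerate sources and sinks, which here would mean simple zeros of $g$. We use instead an inequality whose positivity degenerates at the same rate as $g$ (Lemma \ref{LemComm}), and this covers zeros of any order. Finally, the idea that trapping is harmless for most values of the parameter is inspired by \cite{LaSW21}.

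Section \ref{SecMain} contains the statements and Section \ref{SecComm} the commutator estimates. The problem with fixed $\eps$ is solved in Section \ref{SecRad}. The limit $\eps\to0$ is studied in Section \ref{SecPos} without trapping and in Section \ref{SecNeg} with trapping. Section \ref{SecConc} lists what remains open.

\section{Main results}\label{SecMain}

\subsection{Definition of the problems}

As in \cite{BDHV10,BoCh24}, we reduce the problem to the boundary. For $\varphi\in\mathcal D'(\Gamma)$, let $\Ext\varphi$ be the solution of $-\Delta u+u=0$ in $\Om$ with trace $\varphi$, and set $\Lambda\varphi:=\partial_\nu\Ext\varphi$. The map $\Ext:\mH^s(\Gamma)\to\mH^1(\om)$ is compact for all $s\in\R$ and all open sets $\om\Subset\Om$. The operator $\Lambda$ is a positive, invertible, classical pseudodifferential operator with principal symbol $|\xi|$ (see \cite[Chap.\,7]{Tayl11}). We equip $\mH^s(\Gamma)$ with the norm $\|\varphi\|_s:=\|\Lambda^s\varphi\|_{\mL^2(\Gamma)}$. The inner product of $\mL^2(\Gamma)$, linear in the first argument, and its extension to distributions are denoted by $(\cdot,\cdot)$.

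For $f\in\mL^2(\Om)$, let $U\in\mH^2(\Om)\cap\mH^1_0(\Om)$ solve $-\Delta U+U=f$ and set $F:=-\partial_\nu U\in\mH^{1/2}(\Gamma)$. Green's formula gives
\begin{equation}\label{Green}
(F,\varphi)=\int_\Om f\,\overline{\Ext\varphi}\,dx,\qquad\varphi\in\mL^2(\Gamma).
\end{equation}
A \emph{solution} of (\ref{model}) is a function $u=U+\Ext\varphi$ whose trace $\varphi\in\mathcal D'(\Gamma)$ satisfies
\[
P_\eps\varphi=F,\qquad P_\eps:=\Lambda-\eps L_g .
\]
We use two kinds of absorption. For $\eta,\gamma\in[0,1]$, replacing $\eps g$ by $\eps(g+i\eta)/(1-i\gamma)$ in (\ref{model}) leads to
\begin{equation}\label{damped}
(P_\eps-iM)\varphi=(1-i\gamma)F,\qquad M:=\gamma\Lambda+\eps\eta L_1,\qquad L_1=1-\Delta_\Gamma .
\end{equation}
For $(\eta,\gamma)\ne(0,0)$, this equation has a unique solution $\varphi_\eps^{\eta,\gamma}\in\mH^{1/2}(\Gamma)$ (see Section \ref{SecComm}). We set $u_\eps^{\eta,\gamma}:=U+\Ext\varphi_\eps^{\eta,\gamma}\in\mH^1(\Om)$. The model is called \emph{uniformly stable} if there are $C,\eps_0>0$ such that
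\begin{equation}\label{stab}
\|\varphi\|_0\le C\,\|(P_\eps-i\eps\eta L_1)\varphi\|_0,\qquad\forall\varphi\in\Cinf(\Gamma),\ \eps\in(0,\eps_0],\ \eta\in[0,1].
\end{equation}

Next, set
\[
\Gamma_+:=\{g>0\},\qquad Z:=\partial\Gamma_+,\qquad\Gamma_-:=\Gamma\setminus\overline{\Gamma_+}.
\]

\begin{definition}\label{DefAdm}
The impedance $g$ is admissible if $Z$ is empty, or if $Z=\{\rho=0\}$ for a smooth function $\rho$ defined near $Z$ with $\nabla_\Gamma\rho\neq0$, and near each component of $Z$ one has $g=\mathfrak c\,G(\rho)$. Here $\mathfrak c$ is smooth and positive, and $G$ is smooth and nondecreasing with
\[
G(0)=0,\qquad G(t)>0\ \mbox{ for }t>0,\qquad \lim_{t\to0^+}G'(t)/G(t)=+\infty .
\]
\end{definition}

Every $g$ having $0$ as a regular value is admissible (take $\rho=g$), and these functions form a dense open subset of $\Cinf(\Gamma;\R)$. One can also take $G(t)=t^{2k+1}$, or $G(t)=e^{-1/t}$ extended by zero, which gives the usual compactly supported bumps. Away from $Z$, the zeros of $g$ are arbitrary.

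\begin{definition}
Let $g$ be admissible. Identifying vectors and covectors, set
\[
\Sigma:=\{(x,t\nabla_\Gamma\rho(x))\,|\,x\in Z,\ t>0\}\subset T^*\Gamma .
\]
A function $\varphi\in\mL^2(\Gamma)$ is outgoing if it belongs to $\mH^{1/2}$ microlocally outside $\Sigma$, that is, if $\Theta\varphi\in\mH^{1/2}(\Gamma)$ for every pseudodifferential operator $\Theta$ of order zero whose microsupport does not meet $\Sigma$. A solution of (\ref{model}) is outgoing if its trace is.
\end{definition}

Thus the energy may be infinite only at $Z$, and only for frequencies pointing normally into $\Gamma_+$. Every solution in $\mH^1(\Om)$ is outgoing. In the half-plane $y>0$ with $g(x)=x$, the black hole singularities are $(x+iy)^{i/\eps}$ and its conjugate. The condition accepts the first and rejects the second.

\begin{definition}
The impedance $g$ is non-trapping if no unit speed geodesic $[0,+\infty)\to\Gamma_+$ of the metric $g^{-2}ds^2$ remains in a compact subset of $\Gamma_+$.
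\end{definition}

For $d=2$, this only means that no component of $\Gamma$ is contained in $\Gamma_+$. For $d\ge3$ it is a real restriction. Assume for instance that $\Gamma_+$ lies in a flat part of $\Gamma$. Along the geodesic flow, which is generated by the Hamiltonian $g(x)|\xi|$, the derivative of $x\cdot\xi$ is $|\xi|(g-x\cdot\nabla g)$. Hence a star-shaped pit, in the sense that $x\cdot\nabla g<g$ on $\Gamma_+$, is non-trapping. In contrast, a circular groove ($g$ radial, $\Gamma_+$ an annulus) is trapping, because there are closed geodesics where $|x|/g$ is minimal.

\subsection{Statement of the results}

The first theorem deals with a fixed $\eps$, not necessarily small. Denote by $\mathcal N_\eps$ the space of outgoing $\varphi$ such that $P_\eps\varphi=0$, and set $\mathcal S:=\{\eps>0\,|\,\mathcal N_\eps\ne\{0\}\}$.

\begin{theorem}\label{ThRad}
Let $d\ge2$, let $g$ be admissible, and let $\eps>0$, $f\in\mL^2(\Om)$.\\
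i) $\mathcal N_\eps$ is a finite dimensional subspace of $\Cinf(\Gamma)$, and $\mathcal S$ has no accumulation point in $(0,+\infty)$.\\
ii) Problem (\ref{model}) has an outgoing solution if and only if $f$ is orthogonal to $\Ext\mathcal N_\eps$ in $\mL^2(\Om)$.\\
iii) If $\eps\notin\mathcal S$, the outgoing solution $u_\eps$ is unique and $u_\eps^{\eta,\gamma}\to u_\eps$ in $\mH^1_{\rm loc}(\Om)$ as $(\eta,\gamma)\to(0,0)$.
\end{theorem}

For scattering by an obstacle, the same proof gives well-posedness with no exceptional value.

\begin{theorem}\label{ThScat}
Assume that $\R^d\setminus\overline\Om$ is connected, that $g$ is admissible and that $g_0\in\Cinf(\Gamma)$ is real. For all $k>0$ and $F\in\mH^{1/2}(\Gamma)$, there is a unique outgoing $\varphi$ such that the solution of $\Delta u+k^2u=0$ in $\R^d\setminus\overline\Om$ with trace $\varphi$ and the Sommerfeld condition at infinity satisfies
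\[
-\partial_\nu u+\dvg(g\nabla_\Gamma u)+g_0u=F\quad\mbox{on }\Gamma .
\]
\end{theorem}

Our main result concerns the limit $\eps\to0$.

\begin{theorem}\label{ThMain}
Assume that $g$ is admissible, or that $d=2$ and $g$ is any smooth real function. Then the model is uniformly stable if and only if $g$ is non-trapping. In that case, there is $\eps_0>0$ with the following properties.\\
i) For all $\eps\in(0,\eps_0]$ and $f\in\mL^2(\Om)$, $u_\eps^{\eta,0}$ converges in $\mH^1_{\rm loc}(\Om)$, as $\eta\to0^+$, to a solution $u_\eps$ of (\ref{model}). If $g$ is admissible, $u_\eps$ is the unique outgoing solution.\\
ii) If $f$ vanishes near $\Gamma$ and $\om\Subset\Om$, there is $C>0$ such that, for all small $\eps$,
\begin{equation}\label{error}
\|u_\eps-v_\eps\|_{\mH^1(\om)}\le C\eps^2 .
\end{equation}
\end{theorem}

In particular, in a smooth planar domain the model is justified for every smooth profile supported in a proper arc, whatever its zeros. This is the situation described in the introduction of \cite{BoCh24}. With no assumption at all on $g$, the model is still accurate for most $\eps$.

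\begin{theorem}\label{ThMost}
Let $d\ge2$, let $g$ be any smooth real function, and let $f\in\mL^2(\Om)$ vanish near $\Gamma$. For almost every $\eps>0$, $u_\eps^{0,\gamma}$ converges in $\mH^1_{\rm loc}(\Om)$, as $\gamma\to0^+$, to a solution $u_\eps$ of (\ref{model}). Moreover, there is a set $\mathcal B\subset(0,1)$, whose Lebesgue measure satisfies
\[
|\mathcal B\cap(0,\tau)|=O(\tau^N)\quad\mbox{as }\tau\to0,\ \mbox{for every }N,
\]
such that for each $\om\Subset\Om$, estimate (\ref{error}) holds for all small $\eps\notin\mathcal B$.
\end{theorem}

For admissible $g$ and $\eps\notin\mathcal S$, this $u_\eps$ is the outgoing solution, by Theorem \ref{ThRad}. The set $\mathcal B$ is needed, even if one only considers values of $\eps$ for which the model is well-posed.

\begin{theorem}\label{ThBlow}
Let $\Om$ be the unit ball of $\R^3$. There exist a sign-changing $g$ having $0$ as a regular value, a function $f\in\mL^2(\Om)$ vanishing near $\Gamma$, an open set $\om\Subset\Om$, a constant $c>0$ and a sequence $\eps_m\to0$ such that
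\[
\eps_m\notin\mathcal S\qquad\mbox{and}\qquad\|u_{\eps_m}\|_{\mL^2(\om)}\ge e^{c/\eps_m}.
\]
\end{theorem}

\section{Commutator estimates on the boundary}\label{SecComm}

In this section $g$ is any smooth real function. We first recall the facts we need from \cite[Chap.\,18]{Horm85}. Let $S^m=S^m_{1,0}(T^*\Gamma)$ be the usual symbol class, $\Psi^m$ the corresponding class of operators, and $H_a:=\partial_\xi a\cdot\partial_x-\partial_xa\cdot\partial_\xi$. Functions which are singular at $\xi=0$, such as $|\xi|$, are multiplied by a fixed cut-off equal to one for $|\xi|\ge1$ before being quantized. Inequalities between symbols are only required for $|\xi|\ge1$.

Cover $\Gamma$ by finitely many charts in which the surface measure is the Lebesgue measure. Choose nonnegative cut-offs $\chi_j,\tilde\chi_j$ supported in these charts, with $\sum\chi_j^2=1$ and $\tilde\chi_j=1$ near the support of $\chi_j$. Using the Weyl quantization in each chart, set $\Op(a):=\sum\chi_j(\tilde\chi_ja)^w\chi_j$. Then $\Op(1)=I$, $\Op(a)$ is symmetric for real $a$, and for $a\in S^m$ the Weyl symbol of $\Op(a)$ in any such chart is $a$ modulo $S^{m-2}$. Therefore, if $A=\Op(a)$ and $A'=\Op(a')$ with $a\in S^m$, $a'\in S^{m'}$,
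\begin{equation}\label{calculus}
\begin{array}{c}
\frac12(AA'+A'A)-\Op(aa')\in\Psi^{m+m'-2},\qquad i[A,A']-\Op(H_aa')\in\Psi^{m+m'-3},\\[5pt]
L_g-\Op(g|\xi|^2)\in\Psi^0,\qquad\Lambda^s-\Op(|\xi|^s)\in\Psi^{s-1}.
\end{array}
\end{equation}
The Fefferman--Phong inequality (\cite{FePh78}, \cite[\S18.6]{Horm85}) states that
\begin{equation}\label{FP}
a\in S^m,\quad a\ge0\qquad\Longrightarrow\qquad(\Op(a)\varphi,\varphi)\ge-C\|\varphi\|^2_{m/2-1},\quad\forall\varphi\in\Cinf(\Gamma).
\end{equation}
These statements are uniform on bounded sets of symbols.

Fix $j\in\Cinf_0(-1,1)$ with $0\le j\le1$ and $j=1$ near $0$, and set $J_k:=\Op(j(|\xi|/k))$. These operators are smoothing, bounded in $\Psi^0$, and converge strongly to $I$ in every $\mH^s(\Gamma)$. Define
\[
Q:=\Lambda^{-1/2}L_g\Lambda^{-1/2}\in\Psi^1,\qquad\mbox{with principal symbol}\quad q:=g(x)|\xi| ,
\]
so that $P_\eps=\Lambda^{1/2}(I-\eps Q)\Lambda^{1/2}$. The integral curves of $H_q$ in $\{q=1\}$ project onto the unit speed geodesics of $g^{-2}ds^2$. The commutators $[Q,J_k]$ are uniformly bounded in $\mL^2(\Gamma)$ and tend to zero strongly. Hence $\Cinf(\Gamma)$ is dense in $\{w\in\mL^2(\Gamma)\,|\,Qw\in\mL^2(\Gamma)\}$ for the graph norm, and $Q$ is selfadjoint on this domain. For $\eta=0$ and $\gamma>0$, (\ref{damped}) thus has a unique solution in $\mH^{1/2}(\Gamma)$, given by
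\begin{equation}\label{resolvent}
\Lambda^{1/2}\varphi_\eps^{0,\gamma}=z(z-Q)^{-1}h,\qquad z:=(1-i\gamma)/\eps,\qquad h:=\Lambda^{-1/2}F .
\end{equation}
For $\eta>0$, the form $(M\cdot,\cdot)$ is coercive on $\mH^1(\Gamma)$. By the Lax--Milgram lemma and ellipticity, $P_\eps-iM:\mH^{s+2}(\Gamma)\to\mH^s(\Gamma)$ is then an isomorphism for every $s$.

To cover Theorem \ref{ThScat}, we work in Sections \ref{SecComm} and \ref{SecRad} with
\[
P:=P_\eps+E,\qquad E\in\Psi^0\mbox{ fixed and symmetric}.
\]
For the other theorems, $E=0$.

\begin{lemma}\label{LemComm}
Let $s\ge0$, and let $a,b\in S^{2s}$, $e\in S^s$, $\chi\in\Cinf_0(\Gamma_+)$ be real and such that
\begin{equation}\label{hyp}
H_qa\ge g\,b,\qquad b+\chi^2|\xi|^{2s}\ge e^2 .
\end{equation}
Set $A:=\Op(a)$ and $B:=\Op\big((b+H_{|\xi|}a)/|\xi|\big)\in\Psi^{2s-1}$. Then for all $\varphi\in\Cinf(\Gamma)$,
\begin{equation}\label{comm}
\|\Op(e)\varphi\|_0^2\le-2\Im(P\varphi,A\varphi)+\Re(P\varphi,B\varphi)+\|\chi\varphi\|_s^2+C\|\varphi\|^2_{s-1/2}.
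\end{equation}
The constant is uniform for bounded $\eps$ and for $a,b,e$ in bounded sets of symbols.
\end{lemma}

\begin{proof}
The first two terms on the right add up to $(T\varphi,\varphi)$, where $T:=-i[P,A]+\frac12(BP+PB)$. Since $g|\xi|^2=q|\xi|$, we have $H_{g|\xi|^2}a=|\xi|H_qa+qH_{|\xi|}a$. We compute $T$ modulo $\Psi^{2s-1}$ with (\ref{calculus}). The term $E$ does not contribute. The term $\Lambda$ contributes $\Op(-H_{|\xi|}a+b+H_{|\xi|}a)$. The term $-\eps L_g$ contributes
\[
\eps\Op\big(|\xi|H_qa+qH_{|\xi|}a-q(b+H_{|\xi|}a)\big).
\]
Thus
\[
T=\Op(b)+\eps\Op\big(|\xi|(H_qa-gb)\big)\quad\mbox{modulo }\Psi^{2s-1}.
\]
The last symbol is nonnegative and of order $2s+1$, so (\ref{FP}) gives $(T\varphi,\varphi)\ge(\Op(b)\varphi,\varphi)-C\|\varphi\|^2_{s-1/2}$. It remains to apply (\ref{FP}) to $b+\chi^2|\xi|^{2s}-e^2$ and to note that $\Op(e^2)-\Op(e)^2$ and $\Op(\chi^2|\xi|^{2s})-\chi\Lambda^{2s}\chi$ belong to $\Psi^{2s-1}$.
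\end{proof}

\begin{lemma}\label{LemAbs}
In Lemma \ref{LemComm}, assume that $s=0$, or that $s=1/2$ and $a\ge0$. For $\varphi\in\Cinf(\Gamma)$ and $F:=(P-iM)\varphi$, we have, uniformly for $\eta,\gamma\in[0,1]$ and bounded $\eps$,
\begin{equation}\label{commabs}
\|\Op(e)\varphi\|_0^2\le2|(F,A\varphi)|+C\|F\|_0\|\varphi\|_0+\|\chi\varphi\|_s^2+C\|\varphi\|^2_{s-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Insert $P\varphi=F+iM\varphi$ in (\ref{comm}). Since $B\in\Psi^0$, we have $|(F,B\varphi)|\le C\|F\|_0\|\varphi\|_0$. The terms containing $M$ are $-2\Re(M\varphi,A\varphi)-\Im(M\varphi,B\varphi)$. As $B$ is bounded in $\mH^{1/2}(\Gamma)$ and in $\mH^1(\Gamma)$, there holds $|(M\varphi,B\varphi)|\le C(M\varphi,\varphi)$. The same applies to $A$ if $s=0$. If $s=1/2$ and $a\ge0$, then (\ref{calculus}) and (\ref{FP}) give
\[
\Re(M\varphi,A\varphi)\ge-C(\gamma+\eps\eta)\|\varphi\|_{1/2}^2\ge-C(M\varphi,\varphi).
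\]
We conclude with the identity $(M\varphi,\varphi)=-\Im(F,\varphi)$.
\end{proof}

The term involving $\chi$ is harmless for fixed $\eps$. Indeed, $L_{g+i\eta}$ is elliptic near the support of $\chi$, uniformly in $\eta$, and the rest of $P-iM$ has order one. Hence, for any distribution $\varphi$,
\begin{equation}\label{ell}
\|\chi\varphi\|_s\le C\big(\|(P-iM)\varphi\|_{s-2}+\|\varphi\|_{s-1}\big),
\end{equation}
uniformly for $\eta,\gamma\in[0,1]$ and for $\eps$ in compact subsets of $(0,+\infty)$.

\section{Well-posedness with the radiation condition}\label{SecRad}

In this section $g$ is admissible. The constants in Propositions \ref{PropEst} and \ref{PropRellich} are uniform for $\eps$ in compact subsets of $(0,+\infty)$.

\subsection{Construction of the symbols}

Let $\mathcal U_\delta:=\{|\rho|<\delta\}$ be a collar of $Z$. Fix $\delta_0\le1/2$ such that the description of Definition \ref{DefAdm} holds on $\overline{\mathcal U_{\delta_0}}$. There we set
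\[
n:=-\frac{\nabla_\Gamma\rho}{|\nabla_\Gamma\rho|},\qquad\theta:=\frac{n\cdot\xi}{|\xi|}\in[-1,1],\qquad t_\pm:=(1\pm\theta)|\xi|,\qquad\kappa:=\mathfrak c\,G'(\rho)|\nabla_\Gamma\rho|\ge0 .
\]
Then $\Sigma=\{\rho=0,\ \theta=-1\}$ and $\nabla_\Gamma g=g\nabla_\Gamma\log\mathfrak c-\kappa n$. Since $H_q=gH_{|\xi|}+|\xi|H_g$, we obtain
\begin{equation}\label{split}
H_q=gY+\kappa V,\qquad Y:=H_{|\xi|}+|\xi|H_{\log\mathfrak c},\qquad V:=|\xi|\,n\cdot\partial_\xi .
\end{equation}
The fields $Y$ and $V$ preserve the degree of homogeneity, and
\[
V\rho=0,\qquad V\theta=1-\theta^2,\qquad Vt_\pm=\pm t_\pm,\qquad Y\rho=-|\nabla_\Gamma\rho|\,\theta .
\]
Let $\theta_0\in(-1,0)$, and let $\psi$ be smooth and nondecreasing on $[-1,1]$, with $\psi=0$ near $-1$ and $\psi=1$ on $[\theta_0,1]$. Given a smooth nondecreasing function $m:(0,+\infty)\to[0,+\infty)$, define
\[
p_0:=(1-\rho)\theta,\qquad p_\pm:=\pm\psi(\pm\theta)\,m(t_\pm).
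\]

\begin{lemma}\label{LemSymb}
There are $K,c_0>0$, independent of $m$, such that $W:=Y+KV$ satisfies, over $\mathcal U_{\delta_0}$,
\[
Vp_0\ge0,\qquad Wp_0\ge c_0,\qquad Wp_\pm\ge Vp_\pm\ge\psi(\pm\theta)\,t_\pm m'(t_\pm)\ge0 .
\]
\end{lemma}

\begin{proof}
We have $Vp_0=(1-\rho)(1-\theta^2)$ and $Yp_0=|\nabla_\Gamma\rho|\theta^2+(1-\rho)Y\theta$. Where $\theta=\pm1$, the function $\theta$ is extremal, so that $Y\theta=0$ and $Yp_0>0$. Elsewhere $Vp_0>0$. By compactness, $Wp_0\ge c_0>0$ for all large $K$. Next,
\[
\begin{array}{rcl}
Vp_\pm&=&\psi'(\pm\theta)(1-\theta^2)\,m(t_\pm)+\psi(\pm\theta)\,m'(t_\pm)\,t_\pm,\\[3pt]
Yp_\pm&=&\psi'(\pm\theta)(Y\theta)\,m(t_\pm)\pm\psi(\pm\theta)\,m'(t_\pm)\,Yt_\pm .
\end{array}
\]
On the support of $\psi'(\pm\theta)$ we have $|Y\theta|\le C(1-\theta^2)$, and on that of $\psi(\pm\theta)$ we have $|Yt_\pm|\le Ct_\pm$. Thus $|Yp_\pm|\le CVp_\pm$, and it suffices to take $K\ge C+1$.
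\end{proof}

With $K$ fixed, admissibility gives
\begin{equation}\label{kappa}
\kappa\ge Kg\quad\mbox{in }\mathcal U_\delta
\end{equation}
for all small $\delta$. Indeed $g\le0\le\kappa$ where $\rho\le0$, and $\kappa/g\to+\infty$ as $\rho\to0^+$. Fix such a $\delta\le\delta_0$. Let $\zeta:=\zeta_0(\rho)$, where $\zeta_0\in\Cinf_0(-\delta,\delta)$ is even, equal to one near $0$ and nonincreasing on $[0,\delta)$. If $Z$ is empty, take $\zeta=0$. Choose real $\chi_\pm\in\Cinf_0(\Gamma_\pm)$ such that $\chi_+^2+\chi_-^2\ge1-\zeta+|\nabla_\Gamma\zeta|$.

\begin{lemma}\label{LemGlue}
Let $\mu\ge0$ be a symbol on $T^*\Gamma$, and let $p$ be a real symbol over $\mathcal U_\delta$ with $Vp\ge0$ and $|p|\le\mu$. Then $a:=\zeta p$ and $b:=W(\zeta p)+\chi_-^2\mu$ satisfy on $T^*\Gamma$
\begin{equation}\label{glue}
H_qa\ge gb,\qquad b+\chi_+^2\mu\ge\zeta\,Wp+(1-\zeta)\mu .
\end{equation}
\end{lemma}

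\begin{proof}
Since $Va=\zeta Vp\ge0$, (\ref{split}) and (\ref{kappa}) give $H_qa\ge g\,Wa$. Moreover $g\chi_-^2\mu\le0$. This proves the first inequality. The second follows from $W(\zeta p)=\zeta Wp+p\,\nabla_\Gamma\zeta\cdot\xi/|\xi|\ge\zeta Wp-\mu|\nabla_\Gamma\zeta|$.
\end{proof}

Below we always have $\mu\le C|\xi|^{2s}$. Hence (\ref{hyp}) holds, with $\chi$ a multiple of $\chi_+$, as soon as $e^2\le\zeta Wp+(1-\zeta)\mu$.

\subsection{A priori estimates and a Rellich type result}

By microlocal ellipticity, $\varphi\in\mL^2(\Gamma)$ is outgoing if and only if $\Op(e)\varphi\in\mL^2(\Gamma)$ for every real $e\in S^{1/2}$ vanishing in a conic neighbourhood of $\Sigma$.

\begin{proposition}\label{PropEst}
Let $e$ be such a symbol. There is $C>0$ such that for $\eta,\gamma\in[0,1]$, $\varphi\in\mH^{5/2}(\Gamma)$ and $F:=(P-iM)\varphi$,
\begin{equation}\label{apriori}
\|\varphi\|_0\le C\big(\|F\|_0+\|\varphi\|_{-1/2}\big),\qquad\|\Op(e)\varphi\|_0\le C\big(\|F\|_{1/2}+\|\varphi\|_0\big).
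\end{equation}
\end{proposition}

\begin{proof}
By density we may assume that $\varphi$ is smooth. Apply Lemma \ref{LemGlue} with $p=p_0$ and $\mu=2$. The right hand side of the second inequality in (\ref{glue}) is bounded below by a positive constant. The first estimate then follows from (\ref{commabs}) and (\ref{ell}) with $s=0$.

For the second one, choose $\theta_0$ close to $-1$, then $K$, then $\delta$ so small that (\ref{kappa}) holds and $e=0$ on $\{|\rho|<\delta,\ \theta\le\theta_0\}$. Apply Lemma \ref{LemGlue} with $p=p_+$, $m(t)=t$ and $\mu=2|\xi|$. Then $0\le a\le2|\xi|$ and $Wp\ge p$, so that
\[
b+\chi_+^2\mu\ge a+2(1-\zeta)|\xi| .
\]
The right hand side dominates both $a^2/(2|\xi|)$ and a positive multiple of $e^2$. We first use (\ref{commabs}) and (\ref{ell}), with $s=1/2$, for the symbol $a/\sqrt{2|\xi|}$. This gives
\[
\|A\varphi\|_{-1/2}^2\le C\big(\|F\|_{1/2}\|A\varphi\|_{-1/2}+\|F\|_0^2+\|\varphi\|_0^2\big),
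\]
and therefore $|(F,A\varphi)|\le C(\|F\|_{1/2}^2+\|\varphi\|_0^2)$. A second use of (\ref{commabs}), for a multiple of $e$, gives the result.
\end{proof}

The next proposition says that an outgoing solution which sends no energy into $Z$ is smooth.

\begin{proposition}\label{PropRellich}
Let $\varphi$ be outgoing. Assume that $F:=P\varphi$ is smooth and that $\Im(F,\varphi)\ge0$. Then $\varphi\in\Cinf(\Gamma)$ and, for all $s\ge1/2$,
\begin{equation}\label{rellich}
\|\varphi\|_s\le C_s\big(\|F\|_{s+1/2}+\|\varphi\|_{s-1/2}\big).
\end{equation}
\end{proposition}

\begin{proof}
Since $\varphi\in\mL^2(\Gamma)$, it is enough to prove that $\varphi\in\mH^{s-1/2}(\Gamma)$, with $s\ge1/2$, implies $\varphi\in\mH^s(\Gamma)$ and (\ref{rellich}). Let $m_1$ be smooth and nondecreasing, equal to $t^{2s}$ on $(0,2]$ and constant on $[3,+\infty)$. For $N\ge1$, take
\[
m(t):=N^{2s}m_1(t/N),\qquad p:=p_++p_-,\qquad\mu:=m(2|\xi|),\qquad e:=|\xi|^sj(|\xi|/N),
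\]
and define $a,b$ by Lemma \ref{LemGlue}. By Lemma \ref{LemSymb}, $Wp\ge0$. For $|\xi|\le N$, we have $\mu\ge|\xi|^{2s}$ and, using the sign for which $\pm\theta\ge0$, also $Wp\ge2s|\xi|^{2s}$. Hence (\ref{hyp}) holds with a fixed $\chi$. The symbols $a,b$ are bounded in $S^{2s}$ and $e$ is bounded in $S^s$, so the constant in (\ref{comm}) is independent of $N$.

Now fix $N$ and set $C_N:=m(3N)>0$. Then $a,b\in S^0$. In a conic neighbourhood of $\Sigma$, and for large $|\xi|$, we have $a=-C_N$ and $b=0$. Let $A'$ denote either $A+C_NI$ or $B$. This is a symmetric element of $\Psi^0$ whose microsupport does not meet $\Sigma$. We claim that
\begin{equation}\label{claim}
(PJ_k\varphi,A'J_k\varphi)\longrightarrow(F,A'\varphi)\quad\mbox{as }k\to+\infty .
\end{equation}
The left hand side equals $(J_kF,A'J_k\varphi)+(T_k\varphi,\varphi)$, where $T_k:=J_kA'[P,J_k]$ is bounded in $\Psi^1$ and tends to zero on smooth functions. Choose $\Theta\in\Psi^0$ microlocally equal to $I$ near the microsupport of $A'$, and with microsupport disjoint from $\Sigma$. Since $\varphi$ is outgoing, $\Theta\varphi\in\mH^{1/2}(\Gamma)$. By density, $(T_k\Theta\varphi,\Theta\varphi)\to0$. The operators $T_k-\Theta^*T_k\Theta$ are bounded in $\Psi^{-\infty}$ and tend to zero on smooth functions, hence strongly in $\mL^2(\Gamma)$. This proves (\ref{claim}).

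Apply (\ref{comm}) to $J_k\varphi$. As $(PJ_k\varphi,J_k\varphi)$ is real, we may replace $A$ by $A+C_NI$. Moreover $\|\chi J_k\varphi\|_s\le C(\|\chi\varphi\|_s+\|\varphi\|_{s-1})$, which is controlled by (\ref{ell}). Letting $k\to+\infty$, we get
\[
\|\Op(e)\varphi\|_0^2\le-2C_N\Im(F,\varphi)-2\Im(F,A\varphi)+\Re(F,B\varphi)+C\big(\|F\|^2_{s-2}+\|\varphi\|^2_{s-1/2}\big).
\]
The first term on the right is nonpositive. The next two are bounded by $C\|F\|_{s+1/2}\|\varphi\|_{s-1/2}$, uniformly in $N$. We conclude by letting $N\to+\infty$.
\end{proof}

\subsection{Proof of Theorems \ref{ThRad} and \ref{ThScat}}

\begin{proposition}\label{PropSolve}
Let $R$ be a symmetric nonnegative smoothing operator. Assume that the only $\varphi\in\Cinf(\Gamma)$ with $P\varphi=R\varphi=0$ is $\varphi=0$. Then for every $F\in\mH^{1/2}(\Gamma)$, the equation $(P-iR)\varphi=F$ has a unique outgoing solution. It is the weak limit in $\mL^2(\Gamma)$ of $(P-iR-iM)^{-1}F$ as $(\eta,\gamma)\to(0,0)$ with $\eta>0$.
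\end{proposition}

\begin{proof}
Let $\varphi$ be outgoing with $P\varphi=iR\varphi$. Then $P\varphi$ is smooth and $\Im(P\varphi,\varphi)=(R\varphi,\varphi)\ge0$, so $\varphi$ is smooth by Proposition \ref{PropRellich}. Therefore $(P\varphi,\varphi)$ is real. This gives $R\varphi=0$, then $P\varphi=0$, and finally $\varphi=0$. Uniqueness follows.

For $\eta>0$, $P-iR-iM:\mH^{5/2}(\Gamma)\to\mH^{1/2}(\Gamma)$ is an isomorphism, again by the Lax--Milgram lemma and ellipticity. Since $R$ is smoothing, (\ref{apriori}) remains true with $F=(P-iR-iM)\varphi$. We claim that, for small $\eta>0$ and $\gamma\ge0$,
\[
\|\varphi\|_0\le C\|(P-iR-iM)\varphi\|_{1/2},\qquad\forall\varphi\in\mH^{5/2}(\Gamma).
\]
Otherwise there are $(\eta_k,\gamma_k)\to(0,0)$ and $\varphi_k$ with $\|\varphi_k\|_0=1$ whose images tend to zero in $\mH^{1/2}(\Gamma)$. A subsequence converges to some $\varphi$, weakly in $\mL^2(\Gamma)$ and strongly in $\mH^{-1/2}(\Gamma)$. The first estimate in (\ref{apriori}) shows that $\varphi\ne0$, and the second that $\varphi$ is outgoing. Since $(P-iR)\varphi=0$, this contradicts uniqueness.

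For fixed $F$, the family $(P-iR-iM)^{-1}F$ is thus bounded in $\mL^2(\Gamma)$. By (\ref{apriori}), each weak limit point is an outgoing solution. By uniqueness, the whole family converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThRad}]
$i)$ Let $\mathcal I\subset(0,+\infty)$ be compact. By Proposition \ref{PropRellich}, the elements of $\mathcal N_\eps$ are smooth and satisfy $\|\varphi\|_{1/2}\le C\|\varphi\|_0$, uniformly for $\eps\in\mathcal I$. The functions $\Lambda^{1/2}\varphi$ are eigenfunctions of $Q$ for the eigenvalue $1/\eps$, so the spaces $\mathcal N_\eps$ are mutually orthogonal in $\mH^{1/2}(\Gamma)$. An infinite orthonormal sequence of $\mH^{1/2}(\Gamma)$ tends to zero in $\mL^2(\Gamma)$. Hence $\sum_{\eps\in\mathcal I}\dim\mathcal N_\eps<+\infty$.

$ii)$ By (\ref{Green}), the condition means that $F\perp\mathcal N_\eps$. It is necessary because $\mathcal N_\eps\subset\Cinf(\Gamma)$. Conversely, apply Proposition \ref{PropSolve} with $R$ the orthogonal projector of $\mL^2(\Gamma)$ onto $\mathcal N_\eps$. If $F\perp\mathcal N_\eps$, testing $(P_\eps-iR)\varphi=F$ against $\mathcal N_\eps$ gives $R\varphi=0$, and so $P_\eps\varphi=F$.

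$iii)$ Proposition \ref{PropSolve} with $R=0$ gives the weak convergence of the traces under the restriction $\eta>0$. For fixed $\gamma>0$, the bound $\gamma\|\varphi_\eps^{\eta,\gamma}\|_{1/2}\le2\|F\|_{-1/2}$ and uniqueness in $\mH^{1/2}(\Gamma)$ show that $\varphi_\eps^{0,\gamma}$ is the weak limit of $\varphi_\eps^{\eta,\gamma}$ as $\eta\to0$. The restriction can therefore be dropped. We conclude by compactness of $\Ext$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThScat}]
The exterior Dirichlet-to-Neumann map $\Lambda_k:\varphi\mapsto-\partial_\nu u$ is a classical pseudodifferential operator with principal symbol $|\xi|$, see \cite[Chap.\,9]{Tayl11}. Write $\Lambda_k=\Lambda_k'-iR$ with $\Lambda_k'$ and $R$ symmetric. Green's formula gives $(R\varphi,\varphi)=k\|u_\infty\|^2_{\mL^2(\mathbb S^{d-1})}$, where $u_\infty$ is the far field pattern. The map $\varphi\mapsto u_\infty$ has a smooth kernel and is injective by Rellich's lemma. Hence $R$ is smoothing, nonnegative and injective. Apply Proposition \ref{PropSolve} with $\eps=1$ and $E=\Lambda_k'-\Lambda+g+g_0$.
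\end{proof}

\section{The non-trapping case: a positive result}\label{SecPos}

We prove here Theorem \ref{ThMain}, except for the necessity of non-trapping, which is Proposition \ref{PropNec} below.

\subsection{Admissible impedances}

\begin{lemma}\label{LemEscape}
If $g$ is admissible and non-trapping, there are real smooth functions $a,b$ on $T^*\Gamma\setminus0$, homogeneous of degree zero, such that $H_qa\ge gb$ and $b>0$.
\end{lemma}

\begin{proof}
We regard functions of degree zero as functions on the compact manifold $S^*\Gamma$. On it, $H_q$ induces a flow $\Phi_t$, which preserves $S^*\Gamma_+$ because $q$ is conserved. Let $a_0,b_0$ be given by Lemma \ref{LemGlue} with $p=p_0$ and $\mu=2$. Over $\Gamma\setminus\Gamma_+$ we have $\chi_+=0$, so $b_0>0$ by (\ref{glue}). Over $\Gamma_+$,
\[
b_0=\zeta\,Wp_0-\zeta_0'(\rho)\,|\nabla_\Gamma\rho|\,(1-\rho)\,\theta^2\ge0 .
\]
Thus $b_0\ge0$, and $\mathcal K:=\{b_0=0\}$ is a compact subset of $S^*\Gamma_+$.

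We correct $a_0$ on $\mathcal K$ by the usual construction of escape functions. Let $y\in\mathcal K$. Since $g$ is non-trapping, $\Phi_T(y)\notin\mathcal K$ for some $T>0$. Choose $\beta\ge0$ in $\Cinf_0(S^*\Gamma_+)$ with $\beta(y)>0$ and $\Phi_T(\operatorname{supp}\beta)\cap\mathcal K=\emptyset$. The function $a_y:=\int_0^T\beta\circ\Phi_{-t}\,dt$ belongs to $\Cinf_0(S^*\Gamma_+)$, and $H_qa_y=\beta-\beta\circ\Phi_{-T}$ coincides with $\beta$ on $\mathcal K$. A finite sum $a_1$ of such functions satisfies $H_qa_1>0$ on $\mathcal K$. For small $\tau>0$, the pair $a:=a_0+\tau a_1$, $b:=b_0+\tau g^{-1}H_qa_1$ has the required properties.
\end{proof}

\begin{proposition}\label{PropStab}
If $g$ is admissible and non-trapping, then (\ref{stab}) and item $i)$ of Theorem \ref{ThMain} hold.
\end{proposition}

\begin{proof}
Let $\varphi$ be smooth and $F:=(P_\eps-i\eps\eta L_1)\varphi$. Apply Lemma \ref{LemAbs} to the symbols of Lemma \ref{LemEscape}, with $s=0$, $\chi=0$ and $e$ a positive constant. Since $\|\varphi\|_{-1/2}^2\le\|\varphi\|_0\|\varphi\|_{-1}$, we obtain
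\[
\|\varphi\|_0\le C\big(\|F\|_0+\|\varphi\|_{-1}\big),
\]
with $C$ independent of $\eps\in(0,1]$ and $\eta\in[0,1]$. The equation $\Lambda\varphi=F+\eps L_{g+i\eta}\varphi$ gives $\|\varphi\|_{-1}\le\|F\|_{-2}+C\eps\|\varphi\|_0$, and (\ref{stab}) follows. Taking $\eta=0$ and recalling that $\mathcal N_\eps\subset\Cinf(\Gamma)$, we find $\mathcal S\cap(0,\eps_0]=\emptyset$. Item $i)$ is now a consequence of Theorem \ref{ThRad}.
\end{proof}

\subsection{Arbitrary impedances in dimension two}

\begin{proposition}\label{PropPlane}
Let $d=2$ and let $g$ be smooth and non-trapping. For $\eps\le\eps_0$ and $\eta\in(0,1]$, the operators $(P_\eps-i\eps\eta L_1)^{-1}$ are uniformly bounded in $\mL^2(\Gamma)$. For fixed $\eps$, they converge in norm as $\eta\to0$. In particular, (\ref{stab}) and item $i)$ of Theorem \ref{ThMain} hold.
\end{proposition}

\begin{proof}
Parametrize each component of $\Gamma$ by arc length $x\in\R/\ell\mathbb Z$ and set $D:=-i\,d/dx$. On each component, let $\Pi_+,\Pi_-,\Pi_0$ be the projectors onto the positive, negative and zero frequencies. Set $\tilde g:=g+i\eta$ and
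\[
P^\flat:=|D|+\Pi_0-\eps D\tilde gD .
\]

\emph{Step 1.} We construct a left inverse $X$ of $P^\flat:\mH^2\to\mL^2$ which is uniformly bounded in $\mL^2$ for small $\eps$ and converges in norm as $\eta\to0$. It suffices to work on one component. If $g<0$ there, then $\Re(P^\flat\varphi,\varphi)\ge c(\|\varphi\|_0^2+\eps\|D\varphi\|_0^2)$ for all $\eta\ge0$, and the Lax--Milgram lemma gives the result. Otherwise $g$ has a zero $x_0$ on this component, because it is non-trapping.

Set $T_\pm:=\pm D-\eps D\tilde gD$. Let $v=\Pi_+v\in\mH^2$, $r:=T_+v$ and $y:=\eps\tilde gDv$. Then
\[
v=\Pi_+y+D^{-1}\Pi_+r,\qquad y'=\frac{i}{\eps\tilde g}\,y-ir .
\]
Integrating the differential equation over one period, we find
\[
y(x)=\frac{i}{1-\mathsf E(0,\ell)}\int_x^{x+\ell}\mathsf E(x,t)\,r(t)\,dt,\qquad\mathsf E(x,t):=\exp\Big(-\frac i\eps\int_x^t\frac{d\tau}{g(\tau)+i\eta}\Big).
\]
For $x\le t$,
\[
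|\mathsf E(x,t)|=\exp\Big(-\frac1\eps\int_x^t\frac{\eta\,d\tau}{g(\tau)^2+\eta^2}\Big)\le1 .
\]
Since $|g(\tau)|\le C|\tau-x_0|$, the integral over one period is at least $C^{-1}\arctan(C\ell)$. Hence $|\mathsf E(0,\ell)|\le1/2$ for small $\eps$, and $v=\mathcal G_+T_+v$ with $\mathcal G_+$ uniformly bounded in $\mL^2$.

Let $x<t$ lie outside the countable set of simple zeros of $g$. If $[x,t]$ contains a multiple zero, the last integral is at least $c\eta^{-1/2}$ for small $\eta$, so that $\mathsf E(x,t)\to0$ as $\eta\to0$. Otherwise $g$ has finitely many zeros in $[x,t]$, all simple and interior, and $\mathsf E(x,t)$ converges by the Plemelj formula. This also applies to $\mathsf E(0,\ell)=\mathsf E(x,x+\ell)$. By dominated convergence, the map $r\mapsto y$ converges in the Hilbert--Schmidt norm. Thus $\mathcal G_+$ converges in norm. Reversing the orientation gives an operator $\mathcal G_-$ with the same properties for $T_-$ and $\Pi_-$.

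Now $\Pi_0\varphi=\Pi_0P^\flat\varphi$ and $T_\pm\Pi_\pm\varphi=\Pi_\pm P^\flat\varphi+\eps D[\Pi_\pm,g]D\varphi$. The commutators $[\Pi_\pm,g]$ are smoothing. For small $\eps$ we can therefore take
\[
X:=\Big(I-\eps\sum_\pm\mathcal G_\pm D[\Pi_\pm,g]D\Big)^{-1}\Big(\Pi_0+\sum_\pm\mathcal G_\pm\Pi_\pm\Big).
\]

\emph{Step 2.} In the plane, the Dirichlet-to-Neumann map $\Lambda_0$ of the Laplace equation differs from $|D|$ by a smoothing operator (see e.g. \cite{GPPS14}). By Green's formula, $\Lambda-\Lambda_0=\Ext_0^*\Ext$, where $\Ext_0:\mL^2(\Gamma)\to\mL^2(\Om)$ is the harmonic extension, which is compact. Hence $\mathsf K:=\Lambda-|D|-\Pi_0$ is compact in $\mL^2(\Gamma)$. On $\mH^2(\Gamma)$, we have
\begin{equation}\label{param}
X(P_\eps-i\eps\eta L_1)=I+X\mathsf K-\eps X\tilde g .
\end{equation}
Set $X_0:=(|D|+\Pi_0)^{-1}$. On smooth functions, $X-X_0=\eps XD\tilde gDX_0$. Thus $X\to X_0$ strongly as $\eps\to0$, uniformly in $\eta$. The right hand side of (\ref{param}) then tends in norm, uniformly in $\eta$, to $X_0\Lambda$, which is an isomorphism of $\mL^2(\Gamma)$. For small $\eps$, we obtain
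\[
(P_\eps-i\eps\eta L_1)^{-1}=(I+X\mathsf K-\eps X\tilde g)^{-1}X,
\]
and both assertions follow. Estimate (\ref{stab}) extends to $\eta=0$ by continuity, and the limit of $\varphi_\eps^{\eta,0}$ solves $P_\eps\varphi=F$ in $\mathcal D'(\Gamma)$.
\end{proof}

\subsection{Comparison with the perturbed domain}

Let $f$ vanish near $\Gamma$, so that $F$ is smooth. Define
\[
\varphi_0:=\Lambda^{-1}F,\qquad\varphi_1:=\Lambda^{-1}L_g\varphi_0,\qquad u^{(0)}:=U+\Ext\varphi_0,\qquad u^{(1)}:=\Ext\varphi_1 .
\]
The following expansion is classical. We recall its proof.

\begin{lemma}\label{LemShape}
For any smooth $g$, any $\om\Subset\Om$ and small $\eps$, $\|v_\eps-u^{(0)}-\eps u^{(1)}\|_{\mH^1(\om)}\le C\eps^2$.
\end{lemma}

\begin{proof}
Extend $u^{(0)},u^{(1)}$ smoothly across $\Gamma$ and set $w:=u^{(0)}+\eps u^{(1)}$. The residual $-\Delta w+w-f$ vanishes in $\Om$ and is smooth near $\Gamma$, so it is $O(\eps^2)$ in $\Om^\eps$. In the normal coordinates $x+t\nu(x)$, the boundary $\partial\Om^\eps$ is $\{t+\eps g(x)=0\}$. On $\Gamma$ we have $\partial_tu^{(0)}=0$, and therefore $\partial_t^2u^{(0)}=\varphi_0-\Delta_\Gamma\varphi_0$. On $\partial\Om^\eps$, Taylor's formula gives
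\[
\nabla(t+\eps g)\cdot\nabla w=\eps\big(-g\,\partial_t^2u^{(0)}+\partial_tu^{(1)}+\nabla_\Gamma g\cdot\nabla_\Gamma u^{(0)}\big)\big|_{t=0}+O(\eps^2).
\]
The bracket equals $\Lambda\varphi_1-L_g\varphi_0=0$. Thus $v_\eps-w$ solves a Neumann problem in $\Om^\eps$ with data $O(\eps^2)$. The energy estimate and the trace inequality, which is uniform in $\eps$, give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain} when $g$ is non-trapping]
Uniform stability and item $i)$ are given by Propositions \ref{PropStab} and \ref{PropPlane}. For item $ii)$, observe that $\varphi_\eps^{\eta,0}$ is smooth for $\eta>0$ and that
\[
(P_\eps-i\eps\eta L_1)(\varphi_\eps^{\eta,0}-\varphi_0-\eps\varphi_1)=i\eps\eta L_1\varphi_0+\eps^2L_{g+i\eta}\varphi_1 .
\]
By (\ref{stab}), $\|\varphi_\eps^{\eta,0}-\varphi_0-\eps\varphi_1\|_0\le C(\eps^2+\eps\eta)$. With Lemma \ref{LemShape}, this yields
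\begin{equation}\label{erroreta}
\|u_\eps^{\eta,0}-v_\eps\|_{\mH^1(\om)}\le C(\eps^2+\eps\eta).
\end{equation}
Letting $\eta\to0$ gives (\ref{error}).
\end{proof}

\section{The trapping case: negative results and what remains true}\label{SecNeg}

\subsection{End of the proof of Theorem \ref{ThMain}}

\begin{proposition}\label{PropNec}
Let $d\ge2$ and let $g$ be any smooth real function. If (\ref{stab}) holds for $\eta=0$, then $g$ is non-trapping.
\end{proposition}

\begin{proof}
With $\lambda=1/\eps$ and $v=\Lambda^{1/2}\varphi$, the assumption reads $\lambda\|v\|_{-1/2}\le C\|(Q-\lambda)v\|_{1/2}$ for smooth $v$ and $\lambda\ge1/\eps_0$. For $N\ge2/\eps_0$, we deduce
\begin{equation}\label{allLambda}
N\|v\|_{-1/2}\le C\big(\|(Q-\lambda)v\|_{1/2}+\|(Q-N)v\|_{-1/2}\big),\qquad\forall\lambda\in\R .
\end{equation}
Indeed, this is clear for $\lambda\ge N/2$, and for $\lambda<N/2$ one writes $(N-\lambda)v=(Q-\lambda)v-(Q-N)v$.

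Let $(x(t),\xi(t))$ be an integral curve of $H_q$ in $\{q=1\}$, so that $|\xi(t)|=1/g(x(t))$. In a measure preserving chart centred at $x(0)$, consider the wave packets
\[
w_N(x):=N^{(d-1)/4}\beta(N^{1/2}x)\,e^{iN\xi(0)\cdot x},\qquad\beta\in\Cinf_0(\R^{d-1}),\quad\|\beta\|_{\mL^2}=1 .
\]
If $B\in\Psi^m$ has homogeneous principal symbol $b$, then $\|N^{-m}Bw_N-b(x(0),\xi(0))w_N\|_0\to0$. The group $e^{-itQ}$ preserves all the Sobolev spaces. By Egorov's theorem \cite[Chap.\,7, \S8]{Tayl11}, $e^{itQ}Be^{-itQ}$ belongs to $\Psi^m$, locally uniformly in $t$, and has principal symbol $b\circ\exp(tH_q)$. Set $w_N^t:=e^{-itQ}w_N$. Taking $B=\Lambda^{\mp1/2}$ and $B=\Lambda^{-1/2}Q$, we obtain, as $N\to+\infty$,
\[
N\|w_N^t\|^2_{-1/2}\to g(x(t)),\qquad N^{-1}\|w_N^t\|^2_{1/2}\to\frac1{g(x(t))},\qquad N^{-1}\|(Q-N)w_N^t\|^2_{-1/2}\to0,
\]
and these quantities are bounded locally uniformly in $t$.

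Fix a real nonzero $\phi\in\Cinf_0(0,1)$ and $T>0$. The function $v(\lambda):=\int e^{it\lambda}\phi(t/T)w_N^t\,dt$ satisfies
\[
(Q-\lambda)v(\lambda)=-\frac iT\int e^{it\lambda}\phi'(t/T)\,w_N^t\,dt .
\]
Apply (\ref{allLambda}) to $v(\lambda)$, take squares, integrate in $\lambda$ and use Plancherel's formula. Dividing by $N$ and letting $N\to+\infty$, we find
\[
\int_0^T\phi(t/T)^2\,g(x(t))\,dt\le\frac C{T^2}\int_0^T\frac{\phi'(t/T)^2}{g(x(t))}\,dt,
\]
with $C$ independent of $T$. If $x(t)$ stayed in a compact subset of $\Gamma_+$ for $t\ge0$, this would give $cT\le C/T$ for all $T>0$, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{ThMost}}

For a finite complex measure $\sigma$ on $\R$ with total variation $\|\sigma\|$, set $C_\sigma(z):=\int(z-t)^{-1}d\sigma(t)$. We use the following classical facts \cite[Chap.\,I--III]{Garn07}. The limit $C_\sigma(\lambda-i0)$ exists for almost every $\lambda\in\R$, and
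\begin{equation}\label{weak}
\big|\{\lambda\in\R\,|\,\sup_{y>0}|C_\sigma(\lambda-iy)|>t\}\big|\le C_*\|\sigma\|/t,\qquad\forall t>0,
\end{equation}
with $C_*$ an absolute constant. If $\sigma\ge0$, the absolutely continuous part of $\sigma$ has density $\pi^{-1}\Im C_\sigma(\lambda-i0)$, and its singular part is carried by the set where $\Im C_\sigma(\lambda-iy)\to+\infty$ as $y\to0^+$.

\begin{lemma}\label{LemWeak}
Let $v\in\mL^2(\Gamma)$. For almost every $\lambda$, $(\lambda-iy-Q)^{-1}v$ converges in $\mH^{-3d}(\Gamma)$ as $y\to0^+$. Moreover, $\mathcal M_v(\lambda):=\sup_{y>0}\|(\lambda-iy-Q)^{-1}v\|_{-3d}$ satisfies $|\{\mathcal M_v>t\}|\le C\|v\|_0/t$.
\end{lemma}

\begin{proof}
Let $(\phi_l)_{l\ge1}$ be an orthonormal basis of eigenfunctions of $\Lambda$, with nondecreasing eigenvalues $\varkappa_l$. By Weyl's law, $\varkappa_l\ge c\,l^{1/(d-1)}$, so that $\sum l^4\varkappa_l^{-6d}<+\infty$. By the spectral theorem, $((z-Q)^{-1}v,\phi_l)=C_{\sigma_l}(z)$ with $\|\sigma_l\|\le\|v\|_0$. By (\ref{weak}), outside a set of measure at most $C\|v\|_0/t$, we have $\sup_y|C_{\sigma_l}(\lambda-iy)|\le t\,l^2$ for all $l$. For such $\lambda$, $\mathcal M_v(\lambda)\le Ct$. For almost all of them, every coefficient has a limit, and dominated convergence gives a limit in $\mH^{-3d}(\Gamma)$. Since $t$ is arbitrary, the lemma follows.
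\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMost}]
By (\ref{resolvent}) and Lemma \ref{LemWeak}, for almost every $\eps$ the function $\Lambda^{1/2}\varphi_\eps^{0,\gamma}$ has a limit $w_\eps$ in $\mH^{-3d}(\Gamma)$. Then $u_\eps:=U+\Ext\Lambda^{-1/2}w_\eps$ solves (\ref{model}) and is the limit of $u_\eps^{0,\gamma}$. Let $\mathcal B$ be the set of $\eps\in(0,1)$ for which $w_\eps$ does not exist or
\[
\|w_\eps-h-\eps Qh-\eps^2Q^2h\|_{-3d}>\eps^2 .
\]
Since $h=\Lambda^{1/2}\varphi_0$ and $Qh=\Lambda^{1/2}\varphi_1$, Lemma \ref{LemShape} gives (\ref{error}) for small $\eps\notin\mathcal B$.

As $h$ is smooth, we have, for every $N\ge4$,
\[
z(z-Q)^{-1}h=\sum_{k=0}^{N-1}z^{-k}Q^kh+z^{1-N}(z-Q)^{-1}Q^Nh .
\]
Hence almost every $\eps\in\mathcal B$ satisfies $\eps^2<C_N\eps^3+\eps^{N-1}\mathcal M_{Q^Nh}(1/\eps)$. If $\eps<\tau$ and $\tau$ is small, this forces $\mathcal M_{Q^Nh}(1/\eps)>\tau^{3-N}/2$. The map $\lambda\mapsto1/\lambda$ is $1$-Lipschitz on $[1,+\infty)$, so Lemma \ref{LemWeak} yields $|\mathcal B\cap(0,\tau)|\le C'_N\tau^{N-3}$.
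\end{proof}

\subsection{Proof of Theorem \ref{ThBlow}}

Let $g$ be a smooth function of $x_3$ which equals one for $|x_3|\le1/2$ and whose only zeros are simple zeros at $x_3=\pm3/4$. It is admissible, and the equator is a trapped geodesic.

\emph{Step 1: quasimodes.} Let $Y_m:=c_m(x_1+ix_2)^m|_\Gamma$ be normalized in $\mL^2(\Gamma)$, so that $0<c_m\le Cm^{1/4}$. Separation of variables gives $L_1Y_m=(m^2+m+1)Y_m$ and
\[
\Ext Y_m=r^m\,\frac{s_m(r)}{s_m(1)}\,Y_m,\qquad s_m(r):=1+\sum_{k\ge1}\frac{(r^2/2)^k}{k!\,(2m+3)\cdots(2m+2k+1)} .
\]
On $[0,1]$ we have $1\le s_m\le2$ and $0\le s_m'\le2$. Therefore $\Lambda Y_m=\mu_mY_m$ with $m\le\mu_m\le m+2$. Set $\lambda_m:=(m^2+m+1)/\mu_m=m+O(1)$. Then $(Q-\lambda_m)Y_m=\mu_m^{-1/2}\Lambda^{-1/2}L_{g-1}Y_m$. On the support of $g-1$, there holds $|x_1+ix_2|\le\sqrt3/2<0.87$. Hence, for large $m$,
\begin{equation}\label{quasi}
\|(Q-\lambda_m)Y_m\|_0\le\delta_m:=0.87^m .
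\end{equation}

\emph{Step 2: the source.} Let $f$ be equal to $\sum_{m\ge1}m^{-1}Y_m(x/|x|)$ for $0.95<|x|<0.99$ and to zero elsewhere, and let $\om:=\{|x|<0.99\}$. By (\ref{Green}), $h=\Lambda^{-1/2}F=\sum\beta_mY_m$ with $\beta_m\ge c\,m^{-3/2}\,0.95^m$. Let $\sigma$ and $\sigma_m$ be the spectral measures of $Q$ associated with $h$ and $Y_m$. Since $Q$ commutes with the rotations about the $x_3$ axis, $\sigma=\sum\beta_m^2\sigma_m$. Set $I_m:=(\lambda_m-2\delta_m,\lambda_m+2\delta_m)$. By (\ref{quasi}) and Chebyshev's inequality, $\sigma_m(I_m)\ge3/4$. As $0.95^2/0.87>1.03$, we get for large $m$
\begin{equation}\label{mass}
\sigma(I_m)\ge1.03^m\,|I_m| .
\end{equation}

\emph{Step 3: conclusion.} By Theorem \ref{ThRad}, all but finitely many $\lambda\in I_m$ satisfy $1/\lambda\notin\mathcal S$. For these $\lambda$, item $iii)$ of that theorem, together with (\ref{Green}) and (\ref{resolvent}), shows that $C_\sigma(\lambda-i0)$ exists and that
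\begin{equation}\label{response}
\int_\om(u_{1/\lambda}-U)\,\overline f\,dx=\lambda\,C_\sigma(\lambda-i0).
\end{equation}
In particular, the singular part of $\sigma$ in $I_m$ consists of finitely many atoms. We claim that $|C_\sigma(\lambda-i0)|\ge1.03^m$ on a subset of $I_m$ of positive measure. If there is no atom, $\sigma$ is absolutely continuous in $I_m$ and the claim follows from (\ref{mass}).

Otherwise, let $\lambda_*\in I_m$ be an atom, of mass $\alpha$. Write $\sigma$ as the sum of this atom, of a measure $\sigma'$ with $C_*\|\sigma'\|\le\alpha/2$, and of a measure $\sigma''$ vanishing near $\lambda_*$. For large $t$, consider the interval $|\lambda-\lambda_*|<\alpha/(3t)$, which has length $2\alpha/(3t)$. On it, the contribution of the atom has modulus greater than $3t$, and $|C_{\sigma''}|\le t$. By (\ref{weak}), $|C_{\sigma'}|\le t$ outside a set of measure at most $\alpha/(2t)$. Thus $|C_\sigma(\lambda-i0)|>t$ on a set of positive measure, which proves the claim.

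Choose $\lambda$ in this subset with $\eps_m:=1/\lambda\notin\mathcal S$. Then $1/\eps_m=m+O(1)$, and (\ref{response}) gives $\|u_{\eps_m}\|_{\mL^2(\om)}\ge1.03^m$ for large $m$. Theorem \ref{ThBlow} follows.\hfill$\square$

\section{Concluding remarks}\label{SecConc}

For non-trapping impedances as in Theorem \ref{ThMain}, estimate (\ref{erroreta}) shows that the radiation condition need not be implemented in practice. Adding to $g$ any imaginary part $\eta\in(0,\eps]$ gives a standard variational problem which is still accurate to second order, and whose stability constant in (\ref{stab}) depends neither on $\eps$ nor on $\eta$. We have not studied its discretization.

Several questions remain open. For $d\ge3$ and non-admissible $g$, for instance when nodal lines cross, we have Proposition \ref{PropNec} and Theorem \ref{ThMost}, and the proof of Proposition \ref{PropStab} gives (\ref{stab}) whenever symbols as in Lemma \ref{LemEscape} exist. We do not have a geometric characterization of stability in that generality. When the trapped geodesics are unstable, (\ref{stab}) fails, but we expect the loss to be mild enough for (\ref{error}) to hold for all small $\eps$. Finally, our proofs use the smoothness of $\Gamma$ and $g$. They do not cover corners or the non-smooth impedances considered in \cite{BoCh24}.

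\end{document}
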